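\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathbb N_0}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Boundary Corrected Difference Approximations of Arbitrary Order\\
for Space Fractional Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of space fractional diffusion equations are singular at the boundary even when
the data are smooth, and the weighted and shifted Gr\"unwald difference (WSGD) schemes then
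lose their order. We show that a correction of bounded rank restores it and preserves
unconditional stability. For every $\alpha\in(1,2)$ and every $m$, we obtain a scheme on a
uniform grid for the two-sided equation with variable coefficients on an interval whose
maximum norm error is $O(\tau^2t^{-2}+h^mt^{-m/\alpha})$. The data are only required to be
smooth: nothing is assumed about the solution, and there are no compatibility conditions.
Error estimates on a square are also derived.

\vskip4pt\noindent\textbf{Keywords}: Fractional diffusion equation, WSGD operator,
Boundary singularity, Correction terms, Maximum norm error estimate.

\vskip4pt\noindent\textbf{AMS subject classifications}: 26A33, 65M06, 65M12, 65M15
\end{abstract}

\section{Introduction}
Superdiffusion is commonly modelled by diffusion equations with left and right
Riemann--Liouville derivatives of order $\alpha\in(1,2)$ in space \cite{MK}. These
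derivatives are nonlocal, so their discretizations are dense matrices. On a uniform grid the
matrices are Toeplitz and can be applied by the fast Fourier transform, which makes accurate
difference schemes on such grids particularly useful.

Meerschaert and Tadjeran \cite{MT} obtained a stable first order scheme by shifting the
Gr\"unwald formula. Tian, Zhou and Deng \cite{TZD} combined two shifts into the WSGD
operators. For constant coefficients they proved that the resulting Crank--Nicolson (CN)
schemes are unconditionally stable and have error $O(\tau^2+h^2)$ in the discrete $L^2$
norm. Schemes of orders three and four followed \cite{ZTD,CD,HSC}; see \cite{BKS} for higher
order formulas on the line. Variable coefficients were treated under convexity and smallness
conditions in \cite{VL}, and for one-sided equations in \cite{LLNSV}.

The error estimates in these papers require the solution, extended by zero, to be smooth.
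For smooth data, however, the solution generally behaves like $x^\mu$ at an endpoint, with
$\alpha-1\le\mu\le1$ \cite{EHR}, and the order can drop to $\alpha-1$ (see \cite{BKP} and
Example~\ref{ex:fail}). The closest results that allow for this singularity are the
following. For the homogeneous one-sided equation with a constant coefficient, Baeumer,
Kov\'acs and Parry \cite{BKP} constructed a semidiscrete scheme of order $\alpha$, up to a
logarithm. Hao and Cao \cite{HC} recover second order by extrapolation, assuming that the
solution is a multiple of a known singular function plus a part with smooth zero extension.
Chen, Han, Shi and Yu \cite{CHSY} prove second order for the stationary Riesz problem on
graded meshes. Singular functions have also been built into finite element and spectral
methods \cite{JZ,ZEW}. We know of no difference scheme on a uniform grid that has been proved
to reach second order under assumptions on the data alone.

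In this paper we reach every order. We add to a WSGD matrix of order $m$ a matrix whose rank
does not depend on $h$, and prove for the two-sided equation on an interval that
\[
 \max_i|u(x_i,t_n)-U_i^n|\le C\big(\tau^2t_n^{-2}+h^mt_n^{-m/\alpha}\big)
\]
(Theorem~\ref{thm:main}). This holds for all $\alpha\in(1,2)$, all smooth nonnegative
coefficients with positive sum, and all smooth data, with no relation between $\tau$ and $h$.
For the operators and the equation of \cite{TZD}, rank six is enough.

The idea of making a formula exact on singular powers is that of Lubich's starting weights
\cite{Lu}, used with WSGD formulas in time by Zeng, Zhang and Karniadakis \cite{ZZK}. In time
the correction involves only the first few steps and can be moved to the right-hand side. In
space it is part of the matrix, and stability becomes the main question. Our observation is
that if the singular part is read off at the nodes $Mh,2Mh,\dots$ instead of $h,2h,\dots$,
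then the correction is small in the energy norm for a large fixed $M$, uniformly in $h$. The
other tools are classical: commutator estimates \cite{LN}, Mellin asymptotics \cite{Ko},
Shneiberg's perturbation argument \cite{Sh}, Rannacher's starting procedure \cite{Ra}, and
contour integral representations of the error \cite{Th}.

Sec.~2 constructs the corrected operators. Sec.~3 treats the one dimensional equation and
Sec.~4 the two dimensional one, where a source term limits the order that we can prove.
Sec.~5 contains two examples, and Sec.~6 concludes.

\section{Corrected Approximations for Riemann--Liouville Derivatives}
Throughout, $1<\alpha<2$, $\kappa=(\alpha-1)/2$ and $d(x)=x(1-x)$. Functions on $(0,1)$ are
extended by zero. The left and right Riemann--Liouville derivatives are
\[
 D_\pm v(x)=\frac1{\Gamma(2-\alpha)}\frac{\mathrm d^2}{\mathrm dx^2}
 \int_{\pm(x-y)>0}\frac{v(y)}{|x-y|^{\alpha-1}}\dd y .
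\]
They have the Fourier symbols $(\pm i\xi)^\alpha$, and outside the support of $v$
\begin{equation}\label{eq:kernel}
 D_\pm v(x)=\frac1{\Gamma(-\alpha)}\int_{\pm(x-y)>0}\frac{v(y)}{|x-y|^{1+\alpha}}\dd y .
\end{equation}
We approximate the operator
\begin{equation}\label{eq:A}
 \A=-K_1D_+-K_2D_-,\qquad K_1,K_2\in C^\infty[0,1],\quad K_1,K_2\ge0,\quad
 K_1+K_2>0\ \text{ on }[0,1].
\end{equation}
The positive constants $c,C$ never depend on the step sizes, and $\asymp$ denotes two-sided
bounds with such constants.

\subsection{WSGD Operators of Arbitrary Order}
Let $P(\theta)=\sum_p\lambda_pe^{ip\theta}$ be a trigonometric polynomial with real
coefficients, and $g_k^{(\alpha)}=(-1)^k\binom\alpha k$. The WSGD operators
\[
 \D_\pm v(x)=h^{-\alpha}\sum_p\lambda_p\sum_{k\ge0}g_k^{(\alpha)}v\big(x\mp(k-p)h\big)
\]
have the symbols $h^{-\alpha}W(\pm h\xi)$, where $W(\theta)=(1-e^{-i\theta})^\alpha P(\theta)$.

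\begin{definition}
The operators $\D_\pm$ are admissible of order $m\in\{1,2,\dots\}$ if
$W(\theta)=(i\theta)^\alpha(1+O(\theta^m))$ as $\theta\to0$, and $\Re W(\theta)<0$ for
$0<\theta\le\pi$.
\end{definition}

Since $\cos(\alpha\pi/2)<0$, admissibility implies $-\Re W\asymp|W|\asymp|\theta|^\alpha$ on
$[-\pi,\pi]$.

\begin{lemma}
The second order operators of \cite{TZD}, given by
$P=\frac\alpha2e^{i\theta}+\frac{2-\alpha}2$ and
$P=\frac{2+\alpha}4e^{i\theta}+\frac{2-\alpha}4e^{-i\theta}$, are admissible of order $2$.
Admissible operators exist for every $m$.
\end{lemma}
\begin{proof}
For $0<\theta\le\pi$ the argument of $(1-e^{-i\theta})^\alpha$ is $\alpha(\pi-\theta)/2$.
Hence $\Re W<0$ whenever $\theta/2<\arg P<\theta+\pi/2$, and in particular for
$P=e^{i\theta}$. For the two given polynomials, $\frac12<\lambda_1<1$ gives
$\Re(Pe^{-i\theta})>0$. Also $\Im(Pe^{-i\theta/2})$ equals $(\alpha-1)\sin\frac\theta2$ and
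$(1-(2-\alpha)\cos^2\frac\theta2)\sin\frac\theta2$ respectively, and both are positive. This
gives the required bounds on $\arg P$. The order is $2$ because
$P=1+i\alpha\theta/2+O(\theta^2)$.

For general $m$, let $Q$ be the Taylor polynomial of degree $m-1$ of
$(-s^{-1}\log(1-s))^\alpha$ at $s=0$, and put
\[
 P(\theta)=Q(1-e^{-i\theta})+Le^{i\theta}(1-\cos\theta)^m,\qquad L>0 .
\]
The order condition holds for every $L$. The first term contributes negatively to $\Re W$ on
some interval $(0,\theta_0]$. The second does so on all of $(0,\pi]$, and dominates on
$[\theta_0,\pi]$ when $L$ is large.
\end{proof}

Fix admissible operators of order $m$. Let $h=1/N$ and $x_i=ih$, and let $V_h$ be the space of
complex grid functions on $x_1,\dots,x_{N-1}$, extended by zero to $h\mathbb Z$. Write
$(U,V)=h\sum U_i\overline{V_i}$, with norm $\|\cdot\|$, and $\|V\|_\infty=\max|V_i|$. Let
$Rv\in V_h$ be the vector of nodal values of $v$. The uncorrected matrix is
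\[
 A=-K_1\D_+-K_2\D_-:V_h\to V_h .
\]
Let $\Lambda$ be the positive square root of the negative three-point Dirichlet Laplacian. It
has the orthonormal eigenvectors $\sqrt2\sin(k\pi x_i)$, $1\le k<N$, with eigenvalues in
$[2k,\pi k]$. We put $\|V\|_s=\|\Lambda^sV\|$ for $s\in\mathbb R$.

\begin{lemma}\label{lem:norm}
Let $\hat V(\xi)=h\sum_jV_je^{-i\xi x_j}$. For $0\le s\le1$,
\[
 \|V\|_s^2\asymp\int_{|\xi|<\pi/h}(1+\xi^2)^s|\hat V|^2\dd\xi ,
\]
and multiplication by a smooth function is bounded in $\|\cdot\|_s$. For $\frac12<s\le1$,
\begin{equation}\label{eq:point}
 |V_i|\le Cd(x_i)^{s-1/2}\|V\|_s .
\end{equation}
\end{lemma}
\begin{proof}
For $s=0,1$ the integral is equivalent to the squared discrete $L^2$ or $H^1$ norm on
$h\mathbb Z$. In these two cases the extension by zero, its left inverse
$Y\mapsto(Y_i-(1-x_i)Y_{-i}-x_iY_{2N-i})_{0<i<N}$, and multiplication are bounded. (The
expression for the left inverse vanishes at $i=0$ and $i=N$.) Interpolation gives the first
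two claims. The last follows from the sine expansion, the Cauchy--Schwarz inequality and
$\sum_kk^{-2s}\sin^2(k\pi x)\le Cd(x)^{2s-1}$.
\end{proof}

\begin{lemma}\label{lem:garding}
There is $\omega\ge0$, independent of $h$, such that for $|\eps|\le1-\alpha/2$
\begin{equation}\label{eq:garding}
 \|AV\|_{-\alpha/2-\eps}\le C\|V\|_{\alpha/2-\eps},\qquad
 \Re(AV,V)\ge c\|V\|_{\alpha/2}^2-\omega\|V\|^2 .
\end{equation}
For constant coefficients one can take $\omega=0$.
\end{lemma}
\begin{proof}
The first bound follows from Parseval's identity for $(\D_\pm V,K_jY)$, $Y\in V_h$, and
Lemma~\ref{lem:norm}.

Since $|W'(\theta)|\le C|\theta|^{\alpha-1}$ on $\mathbb R$,
\[
 h^{-\alpha}|W(h\xi+h\eta)-W(h\xi)|\le C|\eta|(|\xi|+|\eta|)^{\alpha-1}.
\]
Any $k\in C^\infty[0,1]$ is a series $\sum c_ne^{i\pi nx}$ with rapidly decreasing
coefficients, and multiplication by $e^{i\pi nx}$ shifts the frequency by $\pi n$. Therefore
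$\|[k,\D_\pm]V\|\le C\|V\|_{\alpha-1}\le C\|V\|_{\alpha/2}$. Now take $k=(K_1+K_2)^{1/2}$ and
write $A=k^2S+(K_1-K_2)J$, where $S=-\frac12(\D_++\D_-)$ is symmetric and
$J=\frac12(\D_--\D_+)$ is skew-symmetric. Then
\[
 \Re(AV,V)=(SkV,kV)+\Re([k,S]V,kV)+\tfrac12([K_1-K_2,J]V,V).
\]
The last two terms are at most $C\|V\|_{\alpha/2}\|V\|$ in modulus, and they vanish for
constant coefficients. For $Y=kV$ we have
$(SY,Y)\ge c\int_{|\xi|<\pi/h}|\xi|^\alpha|\hat Y|^2\dd\xi$. As $|\hat Y|\le\|Y\|$, the
frequencies $|\xi|<1$ carry at most the fraction $1/\pi$ of $\|Y\|^2$. Hence
$(SY,Y)\ge c\|Y\|_{\alpha/2}^2\ge c\|V\|_{\alpha/2}^2$, and Young's inequality finishes the
proof.
\end{proof}

\subsection{The Boundary Correction}
The function $K_1(0)\sin\pi(\alpha-s)-K_2(0)\sin\pi s$ is a nonzero sinusoid which is $\le0$
at $s=\alpha-1$ and $\ge0$ at $s=1$. Thus
\begin{equation}\label{eq:mu}
 K_1(0)\sin\pi(\alpha-s)-K_2(0)\sin\pi s=c_0\sin\pi(s-\mu_0),\qquad
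 c_0\ne0,\quad \alpha-1\le\mu_0\le1 .
\end{equation}
Define $\mu_1$ in the same way, with $K_2(1),K_1(1)$ in place of $K_1(0),K_2(0)$. For constant
coefficients these are the exponents of \cite{EHR}. For $e=0,1$ let
\[
 \Phi_e=\operatorname{span}\{x^\sigma\log^lx:\ \sigma\in\mu_e+\N+\alpha\N,\ \
 \sigma<m+\kappa,\ \ l\in\N,\ \ l\le\sigma-\mu_e\},\qquad r_e=\dim\Phi_e .
\]
These spaces are invariant under dilations. In the variable $\log x$ they consist of
exponential polynomials with real exponents, so by Rolle's theorem interpolation from $\Phi_e$
at any $r_e$ positive points is uniquely solvable. Fix $\chi\in C^{m+3}[0,\infty)$ with
$\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$, and set
\[
 \mathcal S=\{\chi(x)\varphi_0(x)+\chi(1-x)\varphi_1(1-x):\ \varphi_e\in\Phi_e\}.
\]

\begin{definition}
Let $M\ge1$ be an integer, $\delta=Mh$ and $N\ge4M\max(r_0,r_1)$. For $V\in V_h$, let $EV$ be
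the element of $\mathcal S$ that agrees with $V$ at the nodes $j\delta$, $1\le j\le r_0$, and
$1-j\delta$, $1\le j\le r_1$. With the truncation error $\T v=R\A v-ARv$, the corrected WSGD
matrix is
\[
 B=A+\T E .
\]
\end{definition}

Since $ER\phi=\phi$ for $\phi\in\mathcal S$, we have
\begin{equation}\label{eq:defect}
 (R\A-BR)v=\T(v-\phi)-\T ER(v-\phi)\qquad\text{for every }\phi\in\mathcal S .
\end{equation}

\begin{remark}
The correction has rank at most $r_0+r_1$, so $B$ can be applied in $O(N\log N)$ operations.
The vectors $\T\phi$, for $\phi$ in a basis of $\mathcal S$, are computed once and do not
depend on the data. For piecewise polynomial $\chi$, the values $R\A\phi$ are given by
incomplete beta functions and their derivatives.
\end{remark}

Fix $0<\eps_0<\min(\kappa/2,\,1-\alpha/2)$ so small that all exponents $\sigma$ in $\Phi_0$ and
$\Phi_1$ lie strictly between
\[
 a=\kappa+2\eps_0\qquad\text{and}\qquad b=m+\kappa-2\eps_0 .
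\]
This is possible because $\mu_e\ge2\kappa$. We write $v\prec\rho(d)$ if
$|d^jv^{(j)}|\le C\rho(d)$ on $(0,1)$ for $0\le j\le m+3$.

\begin{lemma}\label{lem:trunc}
Let $\rho$ be nondecreasing with $\rho(2x)\le2^{m+1}\rho(x)$. If $v\prec\rho(d)$ and
$|\eps|\le\eps_0$, then
\[
 \|\T v\|_{-\alpha/2-\eps}\le C\int_0^1\rho(x)\,x^{\eps-\kappa}\min\{1,(h/x)^m\}\frac{\dd x}x .
\]
\end{lemma}
\begin{proof}
A dyadic partition of unity splits $v$ into pieces $v_\lambda$, $\lambda=2^{-k}/3$, $k\ge0$,
supported in $[\lambda/2,2\lambda]$ or in its mirror image, with
$|v_\lambda^{(j)}|\le C\rho(\lambda)\lambda^{-j}$. By symmetry we consider the first kind. We
claim that
\begin{equation}\label{eq:piece}
 |(D_\pm-\D_\pm)v_\lambda(x_i)|\le
 C\rho(\lambda)\min\{1,(h/\lambda)^m\}\,\lambda^{-\alpha}(1+x_i/\lambda)^{-2}.
\end{equation}
If $h\ge4\lambda$, then $v_\lambda$ vanishes on the grid, and \eqref{eq:piece} follows from
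\eqref{eq:kernel}. Otherwise we rescale to $\lambda=\rho(\lambda)=1$ and $h<4$. Then
$|\hat v_\lambda^{(j)}(\xi)|\le C(1+|\xi|)^{-m-3}$ for $j\le2$. The symbol
$e_h(\xi)=(\pm i\xi)^\alpha-h^{-\alpha}W(\pm h\xi)$ has a locally absolutely continuous
derivative, and for $j\le2$
\[
 |e_h^{(j)}(\xi)|\le Ch^m|\xi|^{m+\alpha-j}\times
 \begin{cases}1,&|h\xi|\le\pi,\\
 \operatorname{dist}(h\xi,2\pi\mathbb Z)^{\alpha-2},&|h\xi|>\pi.\end{cases}
\]
Here we used that $W(\theta)/(i\theta)^\alpha$ is analytic on $[-\pi,\pi]$. The last factor has
a finite mean over a period, and $\alpha<2$. Hence $e_h\hat v_\lambda$ and its second
derivative have $L^1$ norm at most $Ch^m$, and Fourier inversion gives \eqref{eq:piece}.

By \eqref{eq:point}, $|Y_i|\le Cx_i^{\kappa+\eps}\|Y\|_{\alpha/2+\eps}$ for $Y\in V_h$. Since
$0<\kappa+\eps<1$, we have
$h\sum_{i\ge1}x_i^{\kappa+\eps}(1+x_i/\lambda)^{-2}\le C\lambda^{1+\kappa+\eps}$ for all $h$
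and $\lambda$. As $\alpha=1+2\kappa$, it follows that
\[
 |(\T v_\lambda,Y)|\le C\rho(\lambda)\lambda^{\eps-\kappa}\min\{1,(h/\lambda)^m\}\,
 \|Y\|_{\alpha/2+\eps}.
\]
Summing over $\lambda$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:B}
There is $M_0$, depending only on $\alpha,m,K_1,K_2,P$ and $\chi$, such that for $M\ge M_0$
and $|\eps|\le\eps_0$
\begin{equation}\label{eq:B}
 \|BV\|_{-\alpha/2-\eps}\le C\|V\|_{\alpha/2-\eps},\qquad
 \Re(BV,V)\ge c\|V\|_{\alpha/2}^2-\omega\|V\|^2 .
\end{equation}
In particular, $B$ is positive definite for constant coefficients.
\end{theorem}
\begin{proof}
In this proof the constants do not depend on $M$. Let $L_j\in\Phi_0$ be the Lagrange basis for
the points $1,\dots,r_0$. By dilation invariance,
$EV(x)=\chi(x)\sum_jV_{jM}L_j(x/\delta)$ on $(0,\frac12]$, and similarly on $[\frac12,1)$. If
$[V]$ denotes the maximum of $|V|$ over the interpolation nodes, then
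\[
 EV\prec[V]\big((d/\delta)^a+(d/\delta)^b\big).
\]
For $\eps_0\le\gamma\le m-\eps_0$ we have
$\int_0^\infty x^{\gamma-1}\min\{1,(h/x)^m\}\dd x\le Ch^\gamma$. Both $\gamma=a+\eps-\kappa$
and $\gamma=b+\eps-\kappa$ lie in this range, so Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:TE}
 \|\T EV\|_{-\alpha/2-\eps}\le CM^{-\eps_0}\,\delta^{\eps-\kappa}\,[V].
\end{equation}
By \eqref{eq:point}, $[V]\le C\delta^{\kappa-\eps}\|V\|_{\alpha/2-\eps}$. The powers of
$\delta$ cancel, and
\[
 \|(B-A)V\|_{-\alpha/2-\eps}\le CM^{-\eps_0}\|V\|_{\alpha/2-\eps}.
\]
For large $M$, \eqref{eq:B} now follows from \eqref{eq:garding}.
\end{proof}

From now on $M\ge M_0$ is fixed, and constants may depend on it.

\section{One Dimensional Space Fractional Diffusion Equation}
With coefficients as in \eqref{eq:A}, consider
\begin{equation}\label{eq:pde}
 \begin{cases}
  u_t=K_1(x)D_+u+K_2(x)D_-u+f,&0<x<1,\ 0<t\le T,\\
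  u(0,t)=u(1,t)=0,\qquad u(x,0)=u_0(x).
 \end{cases}
\end{equation}
Let $\mathcal H$ be the closure of $C_c^\infty(0,1)$ in $H^{\alpha/2}(\mathbb R)$. Its elements
are continuous and vanish at $0$ and $1$. The proof of Lemma~\ref{lem:garding}, with the
symbols $(\pm i\xi)^\alpha$, shows that the form $(\A v,v')_{L^2}$ is bounded on $\mathcal H$
and satisfies G\aa rding's inequality. Thus $-\A$ generates an analytic semigroup on
$L^2(0,1)$, and \eqref{eq:pde} has the unique weak solution
$u(t)=e^{-t\A}u_0+\int_0^te^{-(t-s)\A}f(s)\dd s$.

After a real shift, the forms of $\A$ and $B$ take their values in a fixed sector of
half-angle less than $\pi/2$. Hence there are $\vartheta\in(\pi/2,\pi)$ and
$z_0\ge\max(64,\omega)$ such that for all $z$ in
$\Sigma=\{|z|\ge z_0,\ |\arg z|\le\vartheta\}$
\begin{equation}\label{eq:sector}
 |((z+\A)v,v)_{L^2}|\ge c\big(|z|\|v\|_{L^2}^2+\|v\|_{\mathcal H}^2\big),\qquad
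 |((z+B)V,V)|\ge c\big(|z|\|V\|^2+\|V\|_{\alpha/2}^2\big).
\end{equation}
For $z\in\Sigma$ we write $\ell=|z|^{-1/\alpha}\le\frac18$; this is the width of the boundary
layer of the resolvent. Constants are independent of $z$ but may depend on $T$. Each estimate
below uses only finitely many derivatives of the data, and its constant is proportional to a
$C^k$ norm of the data with $k$ fixed.

\subsection{Corrected CN-WSGD Scheme}
Let $t_n=n\tau$, $F(t)=Rf(\cdot,t)$ and $U^0=Ru_0$. Following \cite{Ra}, we replace the first
Crank--Nicolson step by two backward Euler half steps:
\begin{equation}\label{eq:scheme}
 \begin{aligned}
  (I+\tfrac\tau2B)U^{k/2}&=U^{(k-1)/2}+\tfrac\tau2F(t_{k/2}),&&k=1,2,\\
  (I+\tfrac\tau2B)U^{n+1}&=(I-\tfrac\tau2B)U^n+\tfrac\tau2\big(F(t_n)+F(t_{n+1})\big),&&n\ge1 .
 \end{aligned}
\end{equation}
For $f=0$ this gives $U^n=s_n(-\tau B)U^0$, where
\[
 s_n(w)=(1-w/2)^{-2}r(w)^{n-1},\qquad r(w)=\frac{1+w/2}{1-w/2}.
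\]

\subsection{Boundary Behaviour of the Resolvent}
In this subsection $g\in C^\infty[0,1]$, $z\in\Sigma$ and $v=(z+\A)^{-1}g$. Fix a smooth
$\zeta$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$, and put
$v_0=\zeta(d/\ell)\,g/z$. At most $4\ell/h$ nodes satisfy $d<\ell$, so
\begin{equation}\label{eq:v0}
 \|R(g-zv_0)\|\le C\ell^{1/2}.
\end{equation}
We shall use the functions
\begin{equation}\label{eq:q}
 \begin{aligned}
 q_+(s)&=\frac{\Gamma(s+1)}{\Gamma(s+1-\alpha)}
        =\frac1\pi\Gamma(s+1)\Gamma(\alpha-s)\sin\pi(\alpha-s),\\
 q_-(s)&=\frac{\Gamma(\alpha-s)}{\Gamma(-s)}
        =-\frac1\pi\Gamma(s+1)\Gamma(\alpha-s)\sin\pi s .
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:conormal}
We have $|z\,d^jv^{(j)}|\le C_j(d/\ell)^\kappa$ for every $j\ge0$, and
$\|R(zv-g)\|\le C\ell^{1/2}$.
\end{lemma}
\begin{proof}
For $\Re s=\kappa$ we have the classical identity
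\[
 D_\pm\big[x^s(1-x)^{\alpha-1-s}\big]=q_\pm(s)\,x^{s-\alpha}(1-x)^{-1-s},\qquad0<x<1 .
\]
For $D_+$ it follows by expanding $(1-x)^{\alpha-1-s}$ in powers of $x$, and for $D_-$ by
reflection. Introduce $y=\log\frac x{1-x}$, so that $\partial_y=d\,\partial_x$. With
$s=\kappa+i\eta$ the identity reads
$D_\pm(d^\kappa e^{i\eta y})=q_\pm(\kappa+i\eta)\,d^{-1-\kappa}e^{i\eta y}$. By Fourier
inversion,
\[
 D_\pm(d^\kappa w)=d^{-1-\kappa}Q_\pm w,\qquad w\in C_c^\infty(\mathbb R_y),
\]
where $Q_\pm$ is the Fourier multiplier in $y$ with symbol $q_\pm(\kappa+i\eta)$. By Stirling's
formula this symbol is $O((1+|\eta|)^\alpha)$, and
\[
 -\Re q_\pm(\kappa+i\eta)=\pi^{-1}|\Gamma(1+\kappa+i\eta)|^2\sin\pi\kappa\,\cosh\pi\eta
 \asymp(1+|\eta|)^\alpha .
\]
Since $-\Re(D_+\,\cdot\,,\cdot)_{L^2}\asymp\|\cdot\|_{\mathcal H}^2$, the map
$w\mapsto d^\kappa w$ is an isomorphism of $H^{\alpha/2}(\mathbb R_y)$ onto $\mathcal H$. For
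$v=d^\kappa w$, the equation $(z+\A)v=g$ becomes
\[
 \mathcal Lw:=(zd^\alpha-K_1Q_+-K_2Q_-)w=d^{1+\kappa}g\qquad\text{on }\mathbb R_y .
\]
By \eqref{eq:sector}, $\mathcal L$ has a uniformly bounded inverse with respect to the norm
$\|w\|_*^2=\|w\|_{H^{\alpha/2}}^2+|z|\|d^{\alpha/2}w\|_{L^2}^2$ and its dual. Translations in
$y$ commute with $Q_\pm$, all $y$-derivatives of $K_1,K_2$ are bounded, and
$|\partial_y^jd^\alpha|\le C_jd^\alpha$. Hence the dual norm of $[\partial_y^k,\mathcal L]w$ is
at most $C\sum_{j<k}\|\partial_y^jw\|_*$. By difference quotients and induction,
\[
 \|\partial_y^k\mathcal L^{-1}G\|_*\le C_k\|G\|_{H^k(\mathbb R)},\qquad k\ge0 .
\]

Let $w_0=d^{-\kappa}v_0$. Since $d\asymp e^{-|y|}$ and $\ell^{-\kappa}/|z|=\ell^{1+\kappa}$,
both $w_0$ and
\[
 \mathcal L(w-w_0)=d^{1+\kappa}(1-\zeta(d/\ell))g+(K_1Q_++K_2Q_-)w_0
\]
are $O(\ell^{1+\kappa})$ in every $H^k(\mathbb R)$. Therefore
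$\|\partial_y^k(w-w_0)\|_*\le C_k\ell^{1+\kappa}$. Sobolev's inequality gives
$|\partial_y^kw|\le C_k\ell^{1+\kappa}$, which is the first claim. The weighted part of
$\|\cdot\|_*$, for $k=0,1$, gives
\[
 \|v-v_0\|_{L^2(0,1)}+\|d\,(v-v_0)'\|_{L^2(0,1)}\le C\ell^{1/2}/|z|.
\]
The left side controls $\|R(v-v_0)\|$, because $d\ge h/4$ on each cell $|x-x_i|\le h/2$. With
\eqref{eq:v0} this proves the second claim.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $b<b'<m+\kappa$. There is $\phi\in\mathcal S$, depending on $z$ and $g$, such that
\[
 zv-\phi\prec\min\{(d/\ell)^b,(d/\ell)^{b'}\}.
\]
\end{lemma}
\begin{proof}
Let $\psi(\xi)=\chi_1(\xi)\,zv(\ell\xi)$ for $\xi>0$, where $\chi_1$ is smooth, equals $1$ on
$[0,3]$ and vanishes beyond $4$. By Lemma~\ref{lem:conormal},
$|(\xi\partial_\xi)^j\psi|\le C_j\xi^\kappa$. The discarded part $(1-\chi_1)zv(\ell\xi)$ is
$O(\xi^\kappa)$ and $\kappa<\alpha$, so by \eqref{eq:kernel} its fractional derivatives are
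bounded in $C^\infty[0,2]$. Put $F_\pm=\xi^\alpha D_\pm\psi$ and $H=K_1(0)F_++K_2(0)F_-$. On
$(0,2]$ the equation for $v$ becomes
\begin{equation}\label{eq:frozen}
 H=\xi^\alpha\Big(\frac z{|z|}\psi+G\Big)
   -\big(K_1(\ell\xi)-K_1(0)\big)F_+-\big(K_2(\ell\xi)-K_2(0)\big)F_- ,
\end{equation}
where $G$ and $K_j(\ell\,\cdot)$ are bounded in $C^\infty[0,2]$ uniformly in $z$.

We use the Mellin transform $\tilde F(s)=\int_0^\infty F(\xi)\xi^{-s-1}\dd\xi$. The function
$\tilde\psi$ is holomorphic for $\Re s<\kappa$ and decreases rapidly on vertical lines. For
$-1<\Re s<\alpha-2$ the beta integral gives $D_\pm\xi^s=q_\pm(s)\xi^{s-\alpha}$ on the
half-line. Mellin inversion and a shift of the line of integration show that
$\tilde F_\pm=q_\pm\tilde\psi$ for $-1<\Re s<\kappa$, and that all
$(\xi\partial_\xi)^jF_\pm$ are $O(\xi^{-1/2})$ at infinity. By \eqref{eq:mu} and \eqref{eq:q},
\begin{equation}\label{eq:mellin}
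 \tilde H(s)=\frac{c_0}\pi\,\Gamma(s+1)\Gamma(\alpha-s)\sin\pi(s-\mu_0)\;\tilde\psi(s).
\end{equation}
In any vertical strip, the factor in front of $\tilde\psi$ has modulus
$\asymp|\Im s|^\alpha$ for large $|\Im s|$.

For a smooth $F$ with the above decay at infinity, say that $F$ has an expansion below
$\gamma$ if there are finitely many $\sigma\in(0,\gamma)$ and polynomials $\pi_\sigma$ such that
\[
 (\xi\partial_\xi)^j\Big(F-\sum_\sigma\xi^\sigma\pi_\sigma(\log\xi)\Big)=O(\xi^{\gamma'})
 \quad\text{on }(0,1],\qquad j\ge0,\ \gamma'<\gamma .
\]
This holds if and only if $\tilde F$ extends meromorphically to $-\frac12<\Re s<\gamma$, with
poles of order $1+\deg\pi_\sigma$ at the points $\sigma$ and no others, and with rapid decrease
as $|\Im s|\to\infty$ in closed substrips. One direction is integration by parts, the other is
the residue theorem, and both preserve uniform bounds.

Now $\psi$ has an expansion below $\kappa$, with no terms. If it has one below $\gamma$, then
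so do $F_\pm$. By \eqref{eq:frozen} and Taylor's formula, $H$ has one below $\gamma+1$, and by
\eqref{eq:mellin} so does $\psi$. Thus $\psi$ has an expansion below every $\gamma$, with bounds
uniform in $z$.

It remains to identify the terms. Let $n(\sigma)\ge0$ be the order of the pole of $\tilde\psi$
at $\sigma$, and $\iota$ the indicator function of $\alpha+\N$. In $\Re s>0$, the poles of
$q_\pm$ and those produced by $\xi^\alpha G$ are simple and lie in $\alpha+\N$. By
\eqref{eq:frozen}, the pole of $\tilde H$ at $\sigma$ therefore has order at most
$\iota(\sigma)+\max\{n(\sigma-\alpha),n(\sigma-1),n(\sigma-2),\dots\}$. In \eqref{eq:mellin},
division by $\Gamma(\alpha-s)$ lowers the order by $\iota(\sigma)$. Division by the sine raises
it by one on $\mu_0+\N$, and at no other positive $\sigma$. Hence
\begin{equation}\label{eq:poles}
 n(\sigma)\le\mathbf 1_{\mu_0+\N}(\sigma)
 +\max\{n(\sigma-\alpha),n(\sigma-1),n(\sigma-2),\dots\}.
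\end{equation}
By induction, $n(\sigma)=0$ unless $\sigma\in\mu_0+\N+\alpha\N$, and in that case
$n(\sigma)\le1+\sigma-\mu_0$. So the expansion of $\psi$ below $m+\kappa$ is an element
$\varphi_0\in\Phi_0$ with uniformly bounded coefficients.

Reflection gives $\varphi_1\in\Phi_1$ at the other endpoint. Take
$\phi=\chi(x)\varphi_0(x/\ell)+\chi(1-x)\varphi_1((1-x)/\ell)$. Within distance $\ell$ of the
boundary, the claim is the remainder estimate just proved. Elsewhere $zv$ and $\phi$ separately
obey the bound $(d/\ell)^b$.
\end{proof}

\subsection{Stability and Convergence}
\begin{theorem}\label{thm:stab}
If $\tau\omega\le1$, which is no restriction for constant coefficients, the scheme
\eqref{eq:scheme} is uniquely solvable and
\[
 \|U^n\|\le e^{2\omega t_n}\Big(\|U^0\|+t_n\max_{t\le t_n}\|F(t)\|\Big).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:B}, $\Re(BV,V)\ge-\omega\|V\|^2$. Hence
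$\|(I+\frac\tau2B)^{-1}\|\le(1-\frac{\tau\omega}2)^{-1}\le e^{\omega\tau}$. If
$V'=r(-\tau B)V$, then $V'-V=-\frac\tau2B(V'+V)$. Taking the inner product with $V'+V$ gives
$\|V'\|-\|V\|\le\frac{\tau\omega}2(\|V'\|+\|V\|)$, so $\|r(-\tau B)\|\le e^{2\omega\tau}$. The
claim follows by iteration.
\end{proof}

For convergence we need resolvent estimates slightly below the energy norm. This margin avoids
a logarithmic loss when a singular exponent equals $m+\kappa$.

\begin{lemma}\label{lem:res}
Let $\Theta=(|z|+\Lambda^\alpha)^{1/2}$. There is $\eps_1\in(0,\eps_0]$ such that for
$0\le\eps\le\eps_1$ and $z\in\Sigma$
\begin{equation}\label{eq:res}
 \|V\|_\infty+\ell^{-1/2}\|V\|\le C\ell^{\kappa-\eps}\|\Theta^{-1}\Lambda^{-\eps}(z+B)V\|
 \le C\ell^{\kappa-\eps}\|(z+B)V\|_{-\alpha/2-\eps}.
\end{equation}
Moreover, for $g\in C^\infty[0,1]$,
\begin{equation}\label{eq:resg}
 \|z(z+B)^{-1}Rg\|_\infty\le C,\qquad\|z(z+B)^{-1}Rg-Rg\|\le C\ell^{1/2}.
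\end{equation}
\end{lemma}
\begin{proof}
The matrix $G(s)=\Theta^{-1}\Lambda^{-s}(z+B)\Lambda^s\Theta^{-1}$ is entire in $s$. By
\eqref{eq:B} it is bounded on $|\Re s|\le\eps_0$, uniformly in $h$ and $z$. Cauchy's estimate
gives $\|G(\eps)-G(0)\|\le C\eps$ for $0\le\eps\le\eps_0/2$, and \eqref{eq:sector} gives
$\|G(0)^{-1}\|\le C$. So $\|G(\eps)^{-1}\|\le C$ for small $\eps$, that is,
\[
 \|\Theta\Lambda^{-\eps}V\|\le C\|\Theta^{-1}\Lambda^{-\eps}(z+B)V\|.
\]
Now \eqref{eq:res} follows from the sine expansion of $V$, since
\[
 \sum_{k\ge1}\frac{k^{2\eps}}{|z|+k^\alpha}\le C\ell^{2\kappa-2\eps},\qquad
 \sup_{k\ge1}\frac{k^{2\eps}}{|z|+k^\alpha}\le C\ell^{1+2\kappa-2\eps}.
\]

Next, split $zv_0$ into dyadic pieces as in Lemma~\ref{lem:trunc}. Only scales
$\lambda\ge\ell/4$ occur. The nodal values of a piece are $O(\lambda^{1/2})$ in $\|\cdot\|_0$
and $O(\lambda^{-1/2})$ in $\|\cdot\|_1$, hence $O(\lambda^{-\kappa})$ in
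$\|\cdot\|_{\alpha/2}$. Thus $\|Rv_0\|_{\alpha/2}\le C\ell^{-\kappa}/|z|=C\ell^{1+\kappa}$. The
vector $V=(z+B)^{-1}Rg-Rv_0$ satisfies $(z+B)V=R(g-zv_0)-BRv_0$, so by \eqref{eq:v0} and
\eqref{eq:B}
\[
 \|\Theta^{-1}(z+B)V\|\le C|z|^{-1/2}\ell^{1/2}+C\ell^{1+\kappa}\le C\ell^{1+\kappa}.
\]
With $\eps=0$, \eqref{eq:res} gives $\|V\|_\infty+\ell^{-1/2}\|V\|\le C/|z|$. Together with
\eqref{eq:v0} this proves \eqref{eq:resg}.
\end{proof}

\begin{theorem}\label{thm:res}
Let $\E(z)=(z+B)^{-1}R-R(z+\A)^{-1}$. For $g\in C^\infty[0,1]$ and $z\in\Sigma$,
\[
 \|\E(z)g\|_\infty+\ell^{-1/2}\|\E(z)g\|\le Ch^m|z|^{m/\alpha-1}.
\]
\end{theorem}
\begin{proof}
Take $\eps=\eps_1$ and $b'=m+\kappa-\eps/2$, so that $b<m+\kappa-\eps<b'$. Let
$v=(z+\A)^{-1}g$, and let $\bar v=zv-\phi$ be the remainder in Lemma~\ref{lem:expansion}. By
\eqref{eq:defect},
\[
 z(z+B)\E(z)g=(R\A-BR)(zv)=\T\bar v-\T ER\bar v .
\]
Lemma~\ref{lem:trunc} gives
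\[
 \|\T\bar v\|_{-\alpha/2-\eps}
 \le Ch^m\int_0^\infty\min\{(x/\ell)^b,(x/\ell)^{b'}\}\,x^{\eps-\kappa-m}\frac{\dd x}x
 \le C(h/\ell)^m\ell^{\eps-\kappa}.
\]
Since $|\bar v|\le C(d/\ell)^{m+\kappa-\eps}$, we have
$[R\bar v]\le C(\delta/\ell)^{m+\kappa-\eps}$. As $\delta=Mh$, \eqref{eq:TE} gives the same
bound for $\T ER\bar v$. Now apply \eqref{eq:res}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $1<\alpha<2$, let $K_1,K_2$ satisfy \eqref{eq:A}, and let $B$ be built from admissible
operators of order $m$ with a fixed $M\ge M_0$. Let $u_0\in C^\infty[0,1]$ and
$f\in C^\infty([0,1]\times[0,T])$ be arbitrary. Then for all $N\ge4M\max(r_0,r_1)$,
$\tau\le1/z_0$ and $0<t_n\le T$, the solutions of \eqref{eq:pde} and \eqref{eq:scheme} satisfy
\[
 \|U^n-Ru(t_n)\|_\infty\le C\big(\tau^2t_n^{-2}+h^mt_n^{-m/\alpha}\big),
\]
with $C$ independent of $h$, $\tau$ and $n$.
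\end{theorem}
\begin{proof}
Let $U(t)$ solve $U'+BU=F$, $U(0)=Ru_0$. Let $\Gamma_t$ be the boundary of
$\{z\in\Sigma:|z|\ge1/t\}$, oriented upwards.

\emph{Step 1: the error in space.} Put
$\E_j(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{zt}z^{-j}\E(z)\dd z$. By Theorem~\ref{thm:res},
\[
 \|\E_j(t)g\|_\infty\le Ch^mt^{j-m/\alpha},\qquad0<t\le T .
\]
By Laplace inversion, $\E_0(t)g$ is the error $U(t)-Ru(t)$ for the data $u_0=g$, $f=0$. For
$j\ge1$, $\E_j(t)g$ is the error for $u_0=0$, $f=g\,t^{j-1}/(j-1)!$. Taylor's formula for $f$
therefore gives
\[
 U(t)-Ru(t)=\E_0(t)u_0+\sum_{j=1}^m\E_j(t)\,\partial_t^{j-1}f(0)
 +\int_0^t\E_m(t-s)\,\partial_t^mf(s)\dd s ,
\]
and $\|U(t)-Ru(t)\|_\infty\le Ch^mt^{-m/\alpha}$.

\emph{Step 2: the error in time.} Besides Theorem~\ref{thm:stab} and
$\|e^{-tB}\|\le e^{\omega t}$, this step uses only the following consequences of
Lemma~\ref{lem:res}:
\begin{equation}\label{eq:need}
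 \|(z+B)^{-1}Y\|_\infty\le C\|Y\|,\qquad\|(z+B)^{-1}Ru_0\|_\infty\le C/|z|,\qquad z\in\Sigma .
\end{equation}
Let $B_*=z_0+B$ and $F_*=e^{-z_0t}F$. Let $X$ solve $X'+BX=F$ with
\[
 X(0)=\sum_{j=0}^3(-1)^jB_*^{-j-1}F_*^{(j)}(0).
\]
Then $X_*=e^{-z_0t}X$ solves $X_*'+B_*X_*=F_*$, and
$X_*^{(k)}(0)=\sum_{j=0}^{3-k}(-1)^jB_*^{-j-1}F_*^{(j+k)}(0)$ for $k\le4$. These vectors are
bounded. By the differentiated equations, $\|X^{(k)}(t)\|\le C$ for $k\le4$, and hence
$\|B_*X^{(k)}(t)\|\le C$ for $k\le3$.

Insert $X$ into \eqref{eq:scheme}. The defects are the errors of the rectangle and trapezoidal
rules for $\int X'\dd t$. In the norm $\|B_*\cdot\|$ they are $O(\tau^2)$ in the two half steps
and $O(\tau^3)$ in every later step. Since $B_*$ commutes with the scheme, the bounds in the
proof of Theorem~\ref{thm:stab} show that the numerical solution $X^n$ started from $X(0)$
satisfies
\[
 \|X^n-X(t_n)\|_\infty\le C\|B_*(X^n-X(t_n))\|\le C\tau^2 .
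\]

The rest, $U-X$, solves the homogeneous equation with initial value $Z=Ru_0-X(0)$. From
$z(z+B)^{-1}X(0)=X(0)-(z+B)^{-1}BX(0)$ and \eqref{eq:need} we get
$\|(z+B)^{-1}Z\|_\infty\le C/|z|$. The pole $2/\tau$ of $s_n(\tau z)$ lies to the right of
$\Gamma_{t_n}$, so Cauchy's formula gives
\[
 \|(s_n(-\tau B)-e^{-t_nB})Z\|_\infty\le
 C\int_{\tau\Gamma_{t_n}}|s_n(w)-e^{nw}|\,\frac{|\mathrm dw|}{|w|}.
\]
On the two rays, $|r(w)|\le\exp(-c\min\{|w|,|w|^{-1}\})$. On the arc, $|w|\le1$ and
$n|w|\le C$. For $|w|\le1$ we also have $r(w)-e^w=O(w^3)$ and $(1-w/2)^{-2}-e^w=O(w^2)$. Hence
on the contour
\[
 |s_n(w)-e^{nw}|\le
 \begin{cases}C(|w|^2+n|w|^3)e^{-cn|w|},&|w|\le1,\\
 C|w|^{-2}e^{-cn/|w|}+e^{-cn|w|},&|w|>1 .\end{cases}
\]
The integral is thus $O(n^{-2})$, and $\|U^n-U(t_n)\|_\infty\le C\tau^2t_n^{-2}$. With Step 1
this proves the theorem.
\end{proof}

\begin{remark}
The negative powers of $t_n$ come from the initial layer of incompatible data; $u_0$ need not
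even vanish at the endpoints. If $u_0=0$ and $\partial_t^jf(\cdot,0)=0$ for $j<\max(m,4)$, then
only the integral remains in Step 1 and $Z=0$ in Step 2, so the error is $O(\tau^2+h^m)$ for
all $n$.
\end{remark}

\begin{remark}
When $K_2\equiv0$, \cite{TZD} allows a nonzero boundary value at $x=1$. If this value is a
smooth function of $t$, subtracting its product with a smooth function of $x$ that vanishes
near $0$ and equals $1$ at $x=1$ reduces the problem to \eqref{eq:pde} with smooth data. The
case $K_1\equiv0$ is symmetric.
\end{remark}

\section{Two Dimensional Space Fractional Diffusion Equation}
Let $\A_x$ and $\A_y$ be operators of the form \eqref{eq:A}, of orders $\alpha$ and $\beta$,
with coefficients depending on $x$ and on $y$ respectively. We may assume
$1<\alpha\le\beta<2$. On $\Omega=(0,1)^2$ consider
\begin{equation}\label{eq:pde2}
 u_t+\A_xu+\A_yu=f,\qquad u|_{\partial\Omega}=0,\qquad u(\cdot,0)=u_0 .
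\end{equation}
The solution is given by the semigroup $e^{-t\A_x}\otimes e^{-t\A_y}$ and Duhamel's formula.

\subsection{Corrected CN-WSGD Scheme}
Let $B_x,B_y$ be corrected matrices of order $m$ with the same step $h$. The \emph{unsplit
scheme} is \eqref{eq:scheme} with $B$ replaced by $\mathbf B=B_x\otimes I+I\otimes B_y$. The
\emph{factored scheme} further replaces $I\pm\frac\tau2\mathbf B$ by
$(I\pm\frac\tau2B_x)\otimes(I\pm\frac\tau2B_y)$, and can be solved by alternating directions as
in \cite{TZD}. In this section $\|V\|^2=h^2\sum|V_{ij}|^2$ for grid functions on $\Omega$.

\subsection{Stability and Convergence}
\begin{theorem}\label{thm:2d}
There is $\tau_0>0$, independent of $h$, such that both schemes are stable in $\|\cdot\|$ for
$\tau\le\tau_0$; for constant coefficients they are stable for all $\tau$. Let $u_0$ and $f$ be
smooth on $\overline\Omega$ and $\overline\Omega\times[0,T]$, and fix $t_*>0$. For
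$\tau\le\tau_0$ and $t_*\le t_n\le T$ the following hold.
\begin{itemize}
\item[(1)] If $f=0$, the factored scheme satisfies
$\|U^n-Ru(t_n)\|_\infty\le C(\tau^2+h^m)$.
\item[(2)] For general $f$, the unsplit scheme satisfies $\|U^n-Ru(t_n)\|\le C(\tau^2+h^\nu)$
whenever
\[
 0<\nu\le m\qquad\text{and}\qquad\nu<\alpha+\frac12+\frac\alpha{2\beta}.
\]
For $m\ge2$, one can always take $\nu=7/4$, and $\nu=2$ if $\alpha=\beta$ or $\alpha\ge6/5$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\omega_x,\omega_y$ be the constants in \eqref{eq:B}. The numerical ranges of
$B_x+\omega_x$ and $B_y+\omega_y$ lie in a sector of half-angle less than $\pi/2$, hence so
does that of $\mathbf B+\omega_x+\omega_y$. The proof of Theorem~\ref{thm:stab} therefore
applies to $\mathbf B$, as well as to each factor of the factored scheme.

Extend the data smoothly and periodically in $x,y$ and expand them in Fourier series. The
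coefficients decrease rapidly, also after differentiation in $t$, while the one dimensional
constants grow polynomially with the frequency. So it suffices to treat $u_0=g_1\otimes g_2$
and $f=\varphi(t)\,g_1\otimes g_2$ separately.

In case (1), $U^n=s_n(-\tau B_x)Rg_1\otimes s_n(-\tau B_y)Rg_2$, and Theorem~\ref{thm:main}
applies to each factor.

In case (2), $\|(z+\mathbf B)^{-1}\|\le C/|z|$ on a set of the form $\Sigma$. So
\eqref{eq:need} holds with $\|\cdot\|$ in place of $\|\cdot\|_\infty$, and Step 2 above bounds
the error in time by $C\tau^2$. For the error in space, integrate the estimates of
Lemma~\ref{lem:conormal}, \eqref{eq:resg} and Theorem~\ref{thm:res} over $\Gamma_s$. This gives
\begin{equation}\label{eq:layer}
 \begin{aligned}
 &\|e^{-sB_x}Rg-Rg\|+\|Re^{-s\A_x}g-Rg\|\le Cs^{1/(2\alpha)},\\
 &\|\E_0^x(s)g\|\le Cs^{1/(2\alpha)}\min\{1,h^ms^{-m/\alpha}\}
 \le Ch^\nu s^{(1/2-\nu)/\alpha},
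 \end{aligned}
\end{equation}
and likewise in $y$. The error of the semigroup on $g_1\otimes g_2$ is
\[
 \Delta(s)=\E_0^x(s)g_1\otimes e^{-sB_y}Rg_2+Re^{-s\A_x}g_1\otimes\E_0^y(s)g_2 .
\]
The initial value thus contributes $\Delta(t_n)=O(h^m)$. The source contributes
$\int_0^{t_n}\varphi(t_n-s)\Delta(s)\dd s$. In this integral replace $e^{-sB_y}Rg_2$ by $Rg_2$
and $Re^{-s\A_x}g_1$ by $Rg_1$. The result consists of the one dimensional errors for the
sources $\varphi g_1$ and $\varphi g_2$, tensored with fixed vectors, and is $O(h^m)$ by Step 1.
By \eqref{eq:layer} and $\alpha\le\beta$, the replacement costs at most
\[
 Ch^\nu\int_0^Ts^{\frac1{2\alpha}+\frac1{2\beta}-\frac\nu\alpha}\dd s ,
\]
and this integral is finite under the stated condition on $\nu$.
\end{proof}

\section{Examples}
\begin{example}
Take constant coefficients and either second order operator of \cite{TZD}. The exponents below
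$2+\kappa$ are $\mu_e$, $\mu_e+1$ and, if $\mu_e<(3-\alpha)/2$, also $\mu_e+\alpha$. The last
two terms of \eqref{eq:frozen} vanish, so only $n(\sigma-\alpha)$ remains in the maximum in
\eqref{eq:poles}, and these three poles are at most simple. The logarithms can therefore be
dropped from $\Phi_e$ without changing any proof. The correction then has rank at most six. In
the Riesz case $K_1=K_2$, it uses $x^{\alpha/2}$ and $x^{\alpha/2+1}$ at each end, together
with $x^{3\alpha/2}$ when $\alpha<3/2$.
\end{example}

\begin{example}\label{ex:fail}
The following stationary problem shows the effect of the correction. Let $K_1=1$, $K_2=0$ and
$P=\frac\alpha2e^{i\theta}+\frac{2-\alpha}2$. The function $u=x^{\alpha-1}-x^\alpha$ solves
$\A u=f$ with the constant source $f=\Gamma(\alpha+1)$. At the first node,
$(ARu)_1=-c_\alpha h^{-1}+O(1)$, where by convexity of $2^{\alpha-1}$
\[
 2c_\alpha=\alpha2^{\alpha-1}+2-\alpha-\alpha^2\ge(2-\alpha)(1+\alpha-2\alpha\log2)>0 .
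\]
The absolute row sums of $A$ are $O(h^{-\alpha})$. Hence, for small $h$,
\[
 \|A^{-1}Rf-Ru\|_\infty\ge ch^{\alpha-1}.
\]
On the other hand $\mu_0=\alpha-1$ and $\mu_1=1$, so $u-\phi\prec d^3$ for some
$\phi\in\mathcal S$. By \eqref{eq:defect}, Lemma~\ref{lem:trunc} and \eqref{eq:TE},
$\|Rf-BRu\|_{-\alpha/2}\le Ch^2$. Theorem~\ref{thm:B} and \eqref{eq:point} then give
\[
 \|B^{-1}Rf-Ru\|_\infty\le Ch^2 .
\]
\end{example}

\section{Conclusion}
On an interval, a correction of bounded rank gives unconditionally stable WSGD schemes of any
spatial order in the maximum norm, for all $\alpha\in(1,2)$, variable coefficients and
arbitrary smooth data. On a square we obtain the full order for the homogeneous equation. With
a general source we prove only the order in Theorem~\ref{thm:2d}(2), since the scheme does not
correct the singularities at the corners. Coefficients that depend on time, or whose sum
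vanishes somewhere, are not covered. The results are analytical: we have not computed the
threshold $M_0$, which may be large when $m$ is large or $\alpha$ is close to $1$, and we have
run no numerical experiments.

\end{document}
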